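\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Geometrically free curves on toric varieties]{Geometrically free curves on toric varieties by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Shokurov that finitely many points of a complete toric variety, singular or not, lie on a geometrically free rational curve (see Main Theorem). The curves are the images, under a monomial map, of the general translates of one explicit curve in an affine space. It follows that in characteristic $0$ the smooth locus is strongly rationally connected.
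\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of rationally connected varieties goes back to Campana (\cite{ca92}) and Koll\'ar--Miyaoka--Mori (\cite{kmm92}). On a singular variety it is much harder to find rational curves which stay in the smooth locus. Keel and McKernan (\cite{km99}) joined general points of a log del Pezzo surface by such curves. Strong rational connectedness, a notion due to Hassett and Tschinkel (\cite{ht08}), asks for a free curve through every point. It was proved for the smooth loci of log del Pezzo surfaces by C.~Xu (\cite{xu12}), and recently for those of complex klt Fano varieties by J.~Xu and Z.~Xu (\cite{xx26}, using \cite{xu26}).

For toric varieties, Chen and Shokurov (\cite{cs11}) proved a more precise result, in which the prescribed points may be singular. The arXiv version of their paper assumes that the ground field is uncountable and of characteristic $0$, and asks about other fields. Here $k$ is any algebraically closed field.

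\begin{maintheorem}
Let $P_1,\ldots,P_r$ be distinct, possibly singular, points of a complete toric variety $X$ over $k$. Then some rational curve $f:\PP^1\to X$ is geometrically free over $P_1,\ldots,P_r$ (see Definition \ref{D:geo}). If $k$ has characteristic $0$ and every $P_j$ is smooth, then in addition $f$ lies in the smooth locus and is free over $P_1,\ldots,P_r$.
\end{maintheorem}

In other words, there is one irreducible family of rational curves through the $P_j$ such that, for every closed $S\subset X$ of codimension $\geq2$, its general member misses $S\setminus\{P_1,\ldots,P_r\}$.

\begin{corollary}\label{C:src}
In characteristic $0$, every complete toric variety has a strongly rationally connected smooth locus.
\end{corollary}

We write the family down. There is a surjective monomial map $q$ from an open subset of some $\Aff^m$ to $X$ which is invariant under scalars. Lift each $P_j$ to a vector $p_j$, choose distinct $t_j\in k$, and put
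\begin{equation}\label{E:curve}
f_c(t)=q\Bigl(c+\frac{p_1}{t-t_1}+\cdots+\frac{p_r}{t-t_r}\Bigr),\qquad c\in\Aff^m\text{ general}.
\end{equation}
Since $q$ ignores scalars, $f_c(t_j)=P_j$. A general translate of a curve in $\Aff^m$ misses a given subset of codimension $2$, which gives geometric freeness. Differentiating in $c$ gives freeness. This replaces the $\mathbb{Q}$-factorialization, the resolutions, the induction over orbits using isogenies, the deformation theory and the smoothing of combs in \cite{cs11}. From toric geometry we need only the affine charts and the list of orbits.

The ingredients have precedents. The map $q$ is that of Cox (\cite{cox95}) with some rays repeated, and Payne (\cite{pa06}) built rational curves from positive relations among the rays. The closest works are two recent papers on strong approximation. Wei, Xu and Zhu (\cite{wxz26}, Lemma 2.4, Proposition 2.5 and the proof of Lemma 3.1) cover the union of the orbits of codimension $\leq1$ by an open subset of a weighted projective space, pass to an ordinary projective space by repeating rays, and estimate codimensions orbit by orbit. For strong rational connectedness they quote \cite{cs11}. Main Lemma below is a one-step form of their construction which reaches all the orbits. Wang (\cite{wa26}, Section 4 and Lemma 5.1) joins two points of a smooth toric variety without nonconstant regular functions, using the Cox torsor and weighted binary forms with a variable middle coefficient. Our dimension count is the same as the one there.

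Neither of these two papers treats curves through singular points, through $r$ prescribed points, or their freeness. What we add is that formula \eqref{E:curve} does all three at once. It needs no weights and no torsor or quotient property of $q$, so singular points require no separate treatment.

\section{Preliminaries}

Points are closed points, and rational curves are nonconstant morphisms from $\PP^1$. Toric varieties are normal and of positive dimension. We write $X^{sm}$ for the smooth locus of $X$ and $\mathcal{T}_X$ for its tangent sheaf.

Let $B=\{t_1,\ldots,t_r\}$ be a set of $r$ points of $\PP^1$, and let $f:\PP^1\to X$ be a rational curve with $f(t_j)=P_j$ for all $j$.

\begin{definition}[\cite{cs11}]\label{D:geo}
The curve $f$ is \emph{geometrically free} over $P_1,\ldots,P_r$ if it is a member of a family $f_c=\ev(\,\cdot\,,c)$, given by an irreducible variety $T$ and a morphism $\ev:\PP^1\times T\to X$, with these properties:

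1) every $f_c$ is nonconstant and sends each $t_j$ to $P_j$;

2) for each closed $S\subset X$ of codimension $\geq2$, the inclusion $f_c(\PP^1)\cap S\subseteq\{P_1,\ldots,P_r\}$ holds for all $c$ in a dense open subset of $T$.
\end{definition}

\begin{definition}[\cite{kol96} II.3.1]\label{D:free}
Suppose that $f(\PP^1)\subseteq X^{sm}$, and split $f^*\mathcal{T}_X\cong\bigoplus_l\OO(a_l)$. The curve $f$ is \emph{free} over $P_1,\ldots,P_r$ if $f^*\mathcal{T}_X(-B)$ is globally generated and has no $H^1$, that is, if all $a_l\geq r$. It is \emph{free} if all $a_l\geq0$, and \emph{very free} if all $a_l\geq1$.
\end{definition}

\begin{definition}[\cite{ht08} Definition 14]
In characteristic $0$, a smooth variety is \emph{strongly rationally connected} if it is rationally connected and each of its points lies on a free rational curve.
\end{definition}

From now on $X$ is a complete toric variety of dimension $n$, with torus $\TT$, lattice $N$, dual lattice $M$ and fan $\Delta$. We recall the basic facts (see \cite{fu93}, Sections 1.4, 2.1, 2.4 and 3.1, or \cite{da78} for an arbitrary field). The cones $\sigma\in\Delta$ cover $N_{\mathbb{R}}$. The variety $X$ is covered by affine charts $X_\sigma$, whose coordinate rings are spanned by the characters $\chi^u$, $u\in\sigma^\vee\cap M$. Let $z_\sigma\in X_\sigma$ be the point at which such a character equals $1$ if $u\in\sigma^\perp$, and $0$ otherwise. The orbits of $X$ are the sets $O_\sigma=\TT\cdot z_\sigma$, and $\dim O_\sigma=n-\dim\sigma$.

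\begin{lemma}\label{L:list}
The primitive generators of the rays of $\Delta$ can be listed as $v_1,\ldots,v_m$, each occurring at least once, so that $v_1+\cdots+v_m=0$.
\end{lemma}

\begin{proof}
Let $s$ be the sum of all the primitive generators. The lattice point $-s$ lies in a cone of $\Delta$. So for some integer $a>0$ the vector $-as$ is a sum of primitive generators, with repetitions allowed. Now expand $as+(-as)=0$.
\end{proof}

\begin{example}
For $\PP^n$ no repetition is needed, and the map $q$ constructed below is the projection $\Aff^{n+1}\setminus\{0\}\to\PP^n$. For the quadric cone $\PP(1,1,2)$ we can take the list $(1,0),(-1,-2),(0,1),(0,1)$. Then $q(x)=(x_1:x_2:x_3x_4)$, and the vertex is $q(0,0,1,1)$.
\end{example}

\section{Proof of Main Theorem}

All the toric geometry is in the following statement.

\begin{mainlemma}
There are an open subset $U\subseteq\Aff^m$, containing the torus $G=(k^*)^m$ and stable under it, and a surjective morphism $q:U\to X$ such that:

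1) $q(\lambda x)=q(x)$ for all $\lambda\in k^*$ and $x\in U$;

2) for each closed $S\subset X$ of codimension $\geq2$, the closed set
$$W_S=\Aff^m\setminus q^{-1}(X\setminus S)$$
has dimension at most $m-2$;

3) if $k$ has characteristic $0$, then $dq$ is surjective at every point of $G$.
\end{mainlemma}

\begin{proof}[Proof of Main Lemma]
\underline{Step 1.} We construct $q$. Take $v_1,\ldots,v_m$ as in Lemma \ref{L:list}, and define a homomorphism $q:G\to\TT$ by
\begin{equation}\label{E:q}
\chi^u(q(x))=\prod_{i=1}^m x_i^{\langle u,v_i\rangle},\qquad u\in M.
\end{equation}
It is surjective because the $v_i$ span $N\otimes\mathbb{Q}$. Its differential at the identity is the map $k^m\to N\otimes k$ sending the standard basis to the $v_i$. This gives 3).

For $\sigma\in\Delta$, let $U_\sigma=\{x\in\Aff^m: x_i\neq0\text{ whenever }v_i\notin\sigma\}$. If $u\in\sigma^\vee\cap M$, then the monomial \eqref{E:q} is regular on $U_\sigma$. So $q$ extends to a morphism $U_\sigma\to X_\sigma$. Since $G$ is dense, these extensions glue to a morphism $q:U=\bigcup_\sigma U_\sigma\to X$, and $q(gx)=q(g)q(x)$ for $g\in G$. As $\sum v_i=0$, we have $q(\lambda,\ldots,\lambda)=1$. This gives 1).

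\smallskip
\underline{Step 2.} We compare orbits. For $I\subseteq\{1,\ldots,m\}$, let $e_I\in\Aff^m$ have $i$-th coordinate $0$ for $i\in I$, and $1$ otherwise. The orbits $A_I=G\cdot e_I$ partition $\Aff^m$, and $\dim A_I=m-|I|$. Suppose that the $v_i$, $i\in I$, generate a cone $\sigma\in\Delta$. Then $A_I\subseteq U_\sigma$, and $q(e_I)=z_\sigma$ by \eqref{E:q}. Hence $q(A_I)=O_\sigma$. Every $\sigma\in\Delta$ arises in this way, so $q$ is surjective.

If $|I|\leq1$, then the $v_i$, $i\in I$, do generate a cone $\sigma\in\Delta$, and $\dim\sigma=|I|$. The fibers of $A_I\to O_\sigma$ are translates of one another under $G$, so they all have dimension $m-n$. Therefore $W_S\cap A_I=q^{-1}(S)\cap A_I$ has dimension at most $(n-2)+(m-n)=m-2$. If $|I|\geq2$, then $A_I$ itself has dimension at most $m-2$. This gives 2).
\end{proof}

\begin{proof}[Proof of Main Theorem]
Choose $p_j\in U$ with $q(p_j)=P_j$, and any distinct $t_1,\ldots,t_r\in k$. Let $C=\PP^1\setminus\{t_1,\ldots,t_r\}$, and consider the morphism
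$$\gamma:C\to\Aff^m,\qquad \gamma(t)=\sum_{j=1}^r\frac{p_j}{t-t_j},\qquad\gamma(\infty)=0.$$

\underline{Step 1.} We translate $\gamma$. Let $S\subset X$ be closed of codimension $\geq2$. The translate $c+\gamma(C)$ meets $W_S$ exactly when $c$ is in the image of
$$W_S\times C\to\Aff^m,\qquad (w,t)\mapsto w-\gamma(t).$$
The source has dimension at most $m-1$ by Main Lemma 2). So there is a dense open subset $V_S\subseteq\Aff^m$ such that
\begin{equation}\label{E:avoid}
c+\gamma(C)\subseteq q^{-1}(X\setminus S)\quad\text{for all }c\in V_S.
\end{equation}

\underline{Step 2.} We form the family. Since $X$ is normal, Step 1 applies to $\Sing X$. Put
$$T=\{c\in G\cap V_{\Sing X}: q(c)\neq P_1\},$$
a dense open subset of $\Aff^m$. By \eqref{E:avoid}, $\ev(t,c)=q(c+\gamma(t))$ is a morphism $C\times T\to X^{sm}$. The map $(t,c)\mapsto(t-t_j)(c+\gamma(t))$ is regular near $\{t_j\}\times T$ and equals $p_j\in U$ along it. Its composition with $q$ is thus defined near $\{t_j\}\times T$, and agrees with $\ev$ for $t\neq t_j$ by Main Lemma 1). So $\ev$ extends to a morphism $\PP^1\times T\to X$ with $\ev(t_j,c)=P_j$.

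Each $f_c=\ev(\,\cdot\,,c)$ is nonconstant, because $f_c(\infty)=q(c)\neq P_1=f_c(t_1)$. For any $S$ as in Step 1 and any $c\in T\cap V_S$, the set $f_c(C)$ misses $S$ by \eqref{E:avoid}. Hence the members of this family are geometrically free over $P_1,\ldots,P_r$.

\smallskip
\underline{Step 3.} Suppose that $k$ has characteristic $0$ and that all $P_j$ are smooth. Then $\ev$ takes values in $X^{sm}$. Fix $c\in T$. Differentiating $\ev$ in the directions of $T$ gives a map of vector bundles on $\PP^1$,
$$\OO^{\oplus m}\to f_c^*\mathcal{T}_X\cong\bigoplus_{l=1}^n\OO(a_l).$$
At each $t_j$ this map is zero, since $\ev(t_j,\,\cdot\,)$ is constant. At $\infty$ it is $dq_c$, which is surjective by Main Lemma 3). Projecting to $\OO(a_l)$, we obtain a nonzero section of $\OO(a_l)$ vanishing at $t_1,\ldots,t_r$. Hence $a_l\geq r$ for every $l$, and $f_c$ is free over $P_1,\ldots,P_r$.
\end{proof}

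\begin{proof}[Proof of Corollary \ref{C:src}]
By Main Theorem with $r=2$, any two points of $X^{sm}$ lie on a very free rational curve in $X^{sm}$. These curves form a bounded family, parametrized by $(p_1,p_2,c)$.
\end{proof}

\begin{remark}
We have taken $r\geq1$. If no point is prescribed, use the curves $(a:b)\mapsto q(ap+bc)$, where $(p,c)$ runs over the open set on which $ap+bc\in U$ for all $(a:b)$ and $q(p)\neq q(c)$. Missing $S$ is an open condition on $(p,c)$, since $\PP^1$ is complete. The case $r=1$, with $t_1=0$ and $P_1\in X^{sm}\setminus S$, gives a member which misses $S$ and which, in characteristic $0$, is free.
\end{remark}

\begin{remark}
Characteristic $0$ was used only to know that the $v_i$ span $N\otimes k$. So all of Main Theorem holds under this condition, for instance for smooth $X$ in any characteristic.

The condition cannot be dropped from the assertion on freeness. If it fails in characteristic $\ell$, then some $u\in M\setminus\ell M$ has all $\langle u,v_i\rangle$ divisible by $\ell$. This happens for the surface with rays $(1,0),(-1,\ell),(-1,-\ell)$. Locally on $X^{sm}$, the function $\chi^u$ is then a unit times an $\ell$-th power. So $d\chi^u/\chi^u$ is a regular $1$-form on $X^{sm}$, and it vanishes nowhere on $\TT$. For any $f:\PP^1\to X^{sm}$ through a point $P_1\in\TT$ it gives a nonzero map $f^*\mathcal{T}_X\to\OO$, so $f$ is not free over $P_1$. For related results on projective toric varieties in positive characteristic, see \cite{jlr26}, Section 7.
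\end{remark}

\end{document}
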